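\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Sc}{\mathcal S}
\newcommand{\emb}[2]{\big(\Sc_{#1}^N\hookrightarrow\Sc_{#2}^N\big)}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}

\begin{document}

\title{\bf Log-free and dimension-free bounds for approximation numbers and widths of Schatten class embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Sc_p^N$ be the space of real $N\times N$ matrices with the Schatten $p$-(quasi-)norm. We prove three results on the identities $\Sc_p^N\hookrightarrow\Sc_q^N$. For $1\le p\le2\le q\le\infty$ we determine all approximation numbers up to absolute constants. This removes the logarithm from an estimate of Gordon, K\"onig, and Sch\"utt [J. Approx. Theory 49 (1987)] and proves a conjecture of Prochno and Strzelecki [J. Approx. Theory 277 (2022)]. For $2<p<q\le\infty$ we improve the known upper bound for approximation and Gelfand numbers by a power of $N$ in a range of intermediate indices. The new bound is at most a constant times the square root of the lower bound of Hinrichs and Michels, but the exact order in this case remains open. Finally, we determine the order of the Kolmogorov numbers for $0<q<1$ and $q\le p\le\infty$, which proves a second conjecture of Prochno and Strzelecki.
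\end{abstract}

\tableofcontents

\section{Introduction and main results}

The Schatten class $\Sc_p$, $0<p\le\infty$, consists of the compact Hilbert space operators whose singular values form a sequence in $\ell_p$. Its finite-dimensional versions are the basic non-commutative examples in the local theory of Banach spaces. How two Schatten norms compare on a large space of matrices is also a question in applications. Subspaces of small codimension govern low-rank matrix recovery \cite{CDK}, while subspaces on which the $\Sc_q$-norm is much smaller than the Hilbert--Schmidt norm lie behind counterexamples to additivity problems in quantum information theory \cite{ASW,HW}. Such comparisons are measured by the $s$-numbers of the identity between two Schatten classes.

\subsection{The $s$-numbers of Schatten class embeddings}

For a real matrix $A$, let $\|A\|_p$ be the $\ell_p$-(quasi-)norm of its singular values. We write $\Sc_p^N=(\R^{N\times N},\|\cdot\|_p)$ and denote its unit ball by $B_p^N$. For $1\le n\le N^2$, the approximation, Gelfand, and Kolmogorov numbers of the identity are
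\begin{align*}
a_n\emb pq&=\inf_{\rank S<n}\ \sup_{A\in B_p^N}\|A-SA\|_q,\\
c_n\emb pq&=\inf_{\codim F<n}\ \sup_{A\in B_p^N\cap F}\|A\|_q,\\
d_n\emb pq&=\inf_{\dim F<n}\ \sup_{A\in B_p^N}\ \inf_{B\in F}\|A-B\|_q,
\end{align*}
where $S$ runs over linear maps on $\R^{N\times N}$ and $F$ over linear subspaces. Throughout the paper,
\[
m:=N^2-n+1,\qquad \delta:=\frac{m}{N^2},\qquad \alpha:=\max\{3-2/p,\,1+2/q\}.
\]
The symbols $\lesssim$, $\gtrsim$, $\asymp$ hide absolute constants unless parameters are displayed as subscripts, and $p^*$ is the exponent conjugate to $p$.

\subsubsection{Known results for approximation numbers}

Gordon, K\"onig, and Sch\"utt \cite[Propositions 3.7 and 3.8]{GKS} found the order of $a_n\emb p{p^*}$ for $p=1$, and for $1<p<2$ when $n\le N^2/2$. For larger $n$ their bounds differ by logarithmic factors, which they expected to be unnecessary. Carl and Defant \cite{CD} settled the case $p=2\le q$, and Hinrichs and Michels \cite{HM} the case $1\le q\le p$.

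Prochno and Strzelecki \cite[Theorem B]{PS} considered all $0<p,q\le\infty$. For $1\le p\le2\le q\le\infty$ they obtained the exact order except when $1<p<2<q<\infty$ and $N^\alpha\lesssim m\lesssim N^2$. In that range they proved
\begin{equation}\label{eq:old-square}
N^{\alpha/2-2}\sqrt m\ \lesssim_{p,q}\ a_n\emb pq\ \lesssim_{p,q}\ N^{\alpha/2-2}\sqrt{m\log N},
\end{equation}
and conjectured that the left-hand side is the true order \cite[Conjecture 1.2]{PS}.

The gap is much wider for $2<p<q\le\infty$. For $2\le p<q\le\infty$ put
\[
\theta:=\frac{1/p-1/q}{1/2-1/q},\qquad L:=\max\big\{N^{1/q-1/p},\,\delta^{\theta/2}\big\}.
\]
The lower bound of \cite{HM} and the upper bounds of \cite{HPV21,PS} read
\begin{equation}\label{eq:old-triangle}
L\le c_n\emb pq\le a_n\emb pq\lesssim_q\max\Big\{N^{1/q-1/p},\,\min\big\{1,N^{1/2-1/p}\sqrt\delta\big\}\Big\}.
\end{equation}
The right-hand side is the trivial bound $1$ as soon as $m\ge N^{1+2/p}$. According to \cite[Conjecture 1.3]{PS}, the true order should be $L$.

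\subsubsection{Known results for Gelfand and Kolmogorov numbers}

The order of the Gelfand numbers was found in most cases in \cite{CD,CDK,HM,HPV21,PS}. Recently Prochno \cite{P} completed the case $0<p\le1$, $2\le q\le\infty$ by proving \cite[Conjecture 1.4]{PS}. He lists the gap in \eqref{eq:old-triangle} as the one that is still open for Gelfand numbers.

For $p,q\ge1$ the Kolmogorov numbers are obtained from the Gelfand numbers by duality. This is not available for $q<1$. When $q<1$ and $q<p$, a lower bound matching the known upper bound was proved in \cite[Theorem C]{PS} only for $n$ up to a small multiple of $N^2$, following Vyb\'iral's argument for sequence spaces \cite{Vy}. The bound for all $n$ is \cite[Conjecture 1.5]{PS}.

\subsection{Main results}

The first theorem removes the logarithm from \eqref{eq:old-square} and so proves \cite[Conjecture 1.2]{PS}. It also removes the dependence of the constants on $p$ and $q$. The formula has the same shape as Gluskin's formula for sequence spaces \cite{Gl}.

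\begin{thmalpha}[Approximation numbers for $p\le2\le q$]\label{thm:A}
Let $1\le p\le2\le q\le\infty$ and $1\le n\le N^2$. Then
\begin{align*}
a_n\emb pq&\asymp\max\Big\{c_n\emb pq,\,d_n\emb pq\Big\}\\
&\asymp\max\bigg\{N^{1/q-1/p},\ \sqrt{\frac{N^2-n+1}{N^2}}\,\min\Big\{1,\frac{N^{\alpha/2}}{\sqrt n}\Big\}\bigg\}.
\end{align*}
\end{thmalpha}

The second theorem replaces the term $1$ in \eqref{eq:old-triangle} by a power of $\delta$.

\begin{thmalpha}[Approximation and Gelfand numbers for $2\le p<q$]\label{thm:B}
Let $2\le p<q\le\infty$ and $1\le n\le N^2$, and put
\[
\kappa:=\frac{1/p-1/q}{2\,|1-1/p-1/q|},\qquad \nu:=\frac{1/2-1/q}{1-1/p-1/q}\in\Big(\frac12,1\Big].
\]
Then
\begin{equation}\label{eq:B}
a_n\emb pq\lesssim\max\Big\{N^{1/q-1/p},\,\min\big\{\delta^{\kappa},\,N^{1/2-1/p}\sqrt\delta\big\}\Big\}.
\end{equation}
In particular,
\begin{equation}\label{eq:B2}
L\le c_n\emb pq\le a_n\emb pq\lesssim L^{\nu}\le\sqrt L .
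\end{equation}
Dually, for $1\le p<q\le2$ and with the same formula for $\kappa$,
\begin{equation}\label{eq:B3}
d_n\emb pq\le a_n\emb pq\lesssim\max\Big\{N^{1/q-1/p},\,\min\big\{\delta^{\kappa},\,N^{1/q-1/2}\sqrt\delta\big\}\Big\}.
\end{equation}
\end{thmalpha}

If $p>2$ and $m\asymp N^\tau$ with $1+1/p+1/q<\tau<2$, then \eqref{eq:B} improves \eqref{eq:old-triangle} by a power of $N$. For instance, when $p=4$, $q=\infty$, and $m\asymp N^{3/2}$, the upper bound drops from $1$ to $N^{-1/12}$, while the lower bound is $N^{-1/8}$. It also follows from \eqref{eq:B2} that, for fixed $2\le p<q$, the approximation and Gelfand numbers tend to zero along a sequence of pairs $(n,N)$ if and only if $\delta\to0$.

For $0<p\le1\le q$ the approximation and Kolmogorov numbers do not depend on $p$ \cite[Lemma 2.11]{PS}. Hence \eqref{eq:B3} with $p=1$, where $\kappa=(q-1)/2$, also improves the known bounds for $0<p<1<q<2$.

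The third theorem proves \cite[Conjecture 1.5]{PS}. Its new part is the lower bound for $q<1$.

\begin{thmalpha}[Kolmogorov numbers for $q\le p$]\label{thm:C}
Let $0<q\le p\le\infty$ and $1\le n\le N^2$. Then
\[
d_n\emb pq\asymp_{p,q}\max\Big\{1,\frac{N^2-n+1}{N}\Big\}^{1/q-1/p}.
\]
\end{thmalpha}

\subsection{The missing case}

Of the four numbered conjectures in \cite{PS}, one is proved in \cite{P} and two are proved here. We neither prove nor disprove the remaining Conjecture 1.3, which says that \eqref{eq:B2} holds with $1$ in place of $\nu$, with constants depending on $p$ and $q$. Theorem~\ref{thm:B} gives an exponent larger than $1/2$, which for fixed $q$ tends to $1$ as $p\downarrow2$. For $p>2$, no positive exponent follows from \eqref{eq:old-triangle}.

\subsection{Organization of the article}

Section~\ref{sec:prelim} lists the standard tools that we use. Theorems~\ref{thm:A}, \ref{thm:B}, and \ref{thm:C} are proved in Sections~\ref{sec:A}, \ref{sec:B}, and \ref{sec:C}, respectively.

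\section{Preliminaries \& mathematical machinery}\label{sec:prelim}

\subsection{Notation and properties of $s$-numbers}

We write $\langle X,Y\rangle=\tr(X^TY)$. For a linear map $T$ between spaces of matrices, $\|T\|_{p\to q}$ is the supremum of $\|TA\|_q$ over $\|A\|_p\le1$. One always has $a_n\ge\max\{c_n,d_n\}$, and for $1\le p,q\le\infty$,
\begin{equation}\label{eq:duality}
a_n\emb pq=a_n\emb{q^*}{p^*},\qquad d_n\emb pq=c_n\emb{q^*}{p^*};
\end{equation}
see \cite[Section 2.2]{PS}. If a linear map $T$ on $\R^{N\times N}$ is the identity on a subspace of dimension at least $m$, then $\rank(\id-T)<n$, and so
\begin{equation}\label{eq:fixed}
a_n\emb pq\le\|T\|_{p\to q}.
\end{equation}

\subsection{The Schatten classes}

If $\rank A\le k$ and $0<p\le q\le\infty$, then $\|A\|_q\le\|A\|_p\le k^{1/p-1/q}\|A\|_q$. In particular, for $p\le q$,
\begin{equation}\label{eq:trivial}
N^{1/q-1/p}\le c_n\emb pq\le a_n\emb pq\le1 .
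\end{equation}
The following facts can be found in \cite[Chapters II and IV]{Bh}. Let $1\le r\le\infty$.
\begin{itemize}
\item \emph{Ky Fan's principle.} The sum of the $t$ largest eigenvalues of a symmetric matrix $M$ is the maximum of $\tr(\Pi M)$ over orthogonal projections $\Pi$ of rank $t$.
\item \emph{Weak majorization.} If $x,y\in\R^N$ are non-negative and non-increasing, and $\sum_{i\le t}x_i\le\sum_{i\le t}y_i$ for all $t$, then $\|x\|_{\ell_r}\le\|y\|_{\ell_r}$.
\item \emph{Pinching.} If $M_1,\dots,M_b$ are disjoint diagonal blocks of $M$, then $\big\|(\|M_a\|_r)_{a\le b}\big\|_{\ell_r}\le\|M\|_r$.
\end{itemize}

The entropy number $e_m\emb qp$ is the infimum of all $\varepsilon>0$ such that $2^{m-1}$ translates of $\varepsilon B_p^N$ cover $B_q^N$. We need the following estimate of Hinrichs, Prochno, and Vyb\'iral.

\begin{lemma}[{\cite[Theorem 1.1]{HPV17}}]\label{lem:entropy}
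For $0<q\le p\le\infty$ and $1\le m\le N^2$,
\[
e_m\emb qp\lesssim_{p,q}\min\{1,N/m\}^{1/q-1/p}.
\]
\end{lemma}

\subsection{Probabilistic estimates}

Let $\|\xi\|_{\psi_2}=\inf\{t>0:\E\exp(\xi^2/t^2)\le2\}$. A Gaussian matrix is one with independent standard normal entries.
\begin{itemize}
\item[(P1)] If $z$ is uniform on the sphere of radius $\varrho$ in $\R^\ell$ and $f$ is $1$-Lipschitz, then $\|f(z)-\E f(z)\|_{\psi_2}\lesssim\varrho/\sqrt\ell$ \cite[Theorem 5.1.4]{Ve}.
\item[(P2)] If $f$ is a $1$-Lipschitz function of a standard Gaussian vector, then $\mathbb P(f>\E f+u)\le e^{-u^2/2}$ for $u>0$ (Gaussian concentration).
\item[(P3)] If $G$ is an $\ell\times d$ Gaussian matrix with $d\le\ell$, then $\E\|G\|_\infty\le\sqrt\ell+\sqrt d$, and its smallest singular value satisfies $\mathbb P(\sigma_d(G)\le\sqrt\ell-\sqrt d-u)\le e^{-u^2/2}$ for $u>0$ \cite[Theorem II.13]{DS}.
\item[(P4)] If a centered process $(\xi_x)_{x\in K}$, $K\subset\R^\ell$, satisfies $\|\xi_x-\xi_y\|_{\psi_2}\le\Lambda\|x-y\|_{\ell_2}$, then $\E\sup_{x\in K}\xi_x\lesssim\Lambda\,\E\sup_{x\in K}\langle g,x\rangle$, where $g$ is a standard Gaussian vector. This is Talagrand's comparison inequality \cite[Corollary 8.6.3]{Ve}.
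\end{itemize}

\section{Approximation numbers in the case $1\le p\le2\le q\le\infty$}\label{sec:A}

Let
\[
\Psi:=\max\Big\{N^{1/q-1/p},\ \sqrt\delta\,\min\big\{1,N^{\alpha/2}/\sqrt n\big\}\Big\}.
\]
Since $a_n\ge\max\{c_n,d_n\}$, Theorem~\ref{thm:A} follows from Propositions~\ref{prop:A-lower} and \ref{prop:A-upper} below.

\subsection{Lower bound}

The lower bound is known \cite[Propositions 3.1, 3.2, and 5.1]{PS}. We include a short proof by averaging over matrix units, an argument also used in \cite[Section 3]{P}.

\begin{lemma}\label{lem:unit}
Let $F\subset\R^{N\times N}$ be a subspace with $\codim F<n$. There are $A\in F$, a matrix unit $E$, and $u\in[\delta,1]$ such that
\[
\|A\|_\infty\ge u,\qquad\|A\|_2=\sqrt u,\qquad\|E-A\|_2\le\sqrt n/N .
\]
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection onto $F$. The $N^2$ matrix units form an orthonormal basis and $\tr P\ge m$, so one of them satisfies $u:=\langle PE,E\rangle\ge\delta$. Put $A=PE$. Then $u$ is an entry of $A$, $\|A\|_2^2=u$, and $\|E-A\|_2^2=1-u\le(n-1)/N^2$.
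\end{proof}

\begin{proposition}\label{prop:A-lower}
For $1\le p\le2\le q\le\infty$ and $1\le n\le N^2$,
\[
\max\Big\{c_n\emb pq,\,d_n\emb pq\Big\}\gtrsim\Psi .
\]
\end{proposition}

\begin{proof}
The matrix from Lemma~\ref{lem:unit} satisfies $\|A\|_q\ge u$ and $\|A\|_p\le N^{1/p-1/2}\sqrt u$. It also satisfies $\|A\|_p\le\|E\|_p+\|E-A\|_p\le1+N^{1/p-3/2}\sqrt n$. Hence
\[
c_n\emb pq\ge\max\Big\{N^{1/2-1/p}\sqrt\delta,\ \frac{\delta}{1+N^{1/p-3/2}\sqrt n}\Big\}\gtrsim\sqrt\delta\,\min\Big\{1,\frac{N^{3/2-1/p}}{\sqrt n}\Big\}.
\]
Here we used the first term for $n>N^2/2$, and the second for $n\le N^2/2$, where $\delta\ge1/2$. By \eqref{eq:duality}, the same bound with $N^{1/2+1/q}$ in place of $N^{3/2-1/p}$ holds for $d_n$. Together with \eqref{eq:trivial}, this gives the claim.
\end{proof}

\subsection{A centered random projection}

A projection $P$ of rank $m$ is admissible in \eqref{eq:fixed}. However, a random one has mean $\delta\id$, and the norm $\delta$ of this mean is too large once $m$ is much larger than $N^\alpha$. We therefore use $(P-\delta\id)/(1-\delta)$, which is still the identity on the range of $P$.

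Inequality \eqref{eq:gordon} below is a case of the uniform deviation estimate for random projections due to Gordon \cite{Go} and Klartag and Mendelson \cite{KM}. We prove it with Schechtman's argument for the increments \cite{Sch}.

\begin{lemma}\label{lem:projection}
Let $N\ge2$, let $1\le r\le N^2$ be an integer, and put $\gamma=r/N^2$. There is an orthogonal projection $P$ of rank $r$ on $\Sc_2^N$ such that, for all $X,Y\in\R^{N\times N}$,
\begin{equation}\label{eq:bilinear}
|\langle PX-\gamma X,Y\rangle|\lesssim\sqrt{\frac\gamma N}\,\big(\|X\|_1\|Y\|_2+\|X\|_2\|Y\|_1\big)+\frac{\|X\|_1\|Y\|_1}{N}.
\end{equation}
Consequently, for all $1\le p\le2\le q\le\infty$,
\begin{equation}\label{eq:centered}
\|P-\gamma\id\|_{p\to q}\lesssim\sqrt\gamma\,N^{\alpha/2-1}+N^{1/q-1/p}.
\end{equation}
\end{lemma}

\begin{proof}
Fix an orthogonal projection $P_0$ of rank $r$ on $\Sc_2^N$. Let $U$ be Haar distributed on the orthogonal group of this $N^2$-dimensional space, and set $P=U^{-1}P_0U$. Then $\E\|PX\|_2^2=\gamma\|X\|_2^2$, and $\E\|PX\|_2=\mu\|X\|_2$ for some $\mu\le\sqrt\gamma$ independent of $X$. Consider the centered process
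\[
\xi_X:=\|P_0UX\|_2-\mu\|X\|_2 .
\]
By (P1), $\|\xi_X\|_{\psi_2}\lesssim\|X\|_2/N$. Taking the variance for a unit vector $X$ gives
\begin{equation}\label{eq:mean}
(\sqrt\gamma-\mu)^2\le\gamma-\mu^2\lesssim N^{-2}.
\end{equation}

\emph{Step 1.} We show that $\|\xi_X-\xi_Y\|_{\psi_2}\lesssim\|X-Y\|_2/N$. We may assume $X,Y\ne0$. Suppose first that $\|X\|_2=\|Y\|_2$, so that $V=(X+Y)/2$ and $W=(X-Y)/2$ are orthogonal. Given $UV$, the vector $UW$ is uniform on the sphere of radius $\|W\|_2$ in $(UV)^\perp$, a space of dimension at least $N^2-1$. The difference
\[
\xi_X-\xi_Y=\|P_0(UV+UW)\|_2-\|P_0(UV-UW)\|_2
\]
is an odd $2$-Lipschitz function of $UW$. So its conditional mean is zero, and (P1) gives the bound conditionally on $UV$, hence also unconditionally.

In general, put $Y'=Y\|X\|_2/\|Y\|_2$. Then $\|Y-Y'\|_2\le\|X-Y\|_2$ and $\|X-Y'\|_2\le2\|X-Y\|_2$. The first case applies to $\xi_X-\xi_{Y'}$, while $|\xi_Y-\xi_{Y'}|=|\xi_{Y-Y'}|$ by homogeneity. The triangle inequality finishes this step.

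\emph{Step 2.} Apply (P4) to $\xi$ and to $-\xi$ on $B_1^N$, and note that $\xi_0=0$. With an $N\times N$ Gaussian matrix $G$, trace duality and (P3) give
\[
\E\sup_{X\in B_1^N}|\xi_X|\lesssim N^{-1}\,\E\|G\|_\infty\lesssim N^{-1/2}.
\]
By this, \eqref{eq:mean}, and homogeneity, some realization of $P$ satisfies
\begin{equation}\label{eq:gordon}
\big|\|PX\|_2-\sqrt\gamma\,\|X\|_2\big|\lesssim\frac{\|X\|_1}{\sqrt N}\qquad\text{for all }X .
\end{equation}
Since $|x^2-y^2|\le2y|x-y|+|x-y|^2$ for $y\ge0$, it follows that
\[
|\langle PX-\gamma X,X\rangle|=\big|\|PX\|_2^2-\gamma\|X\|_2^2\big|\lesssim\sqrt{\frac\gamma N}\,\|X\|_1\|X\|_2+\frac{\|X\|_1^2}{N}.
\]
Both sides of \eqref{eq:bilinear} are homogeneous in each variable, so we may assume $\|X\|_1=\|Y\|_1=1$. The map $P-\gamma\id$ is self-adjoint. Applying the last estimate to $X+Y$ and $X-Y$ and polarizing gives \eqref{eq:bilinear}.

\emph{Step 3.} If $X\in B_p^N$ and $Y\in B_{q^*}^N$, then $\|X\|_2,\|Y\|_2\le1$, $\|X\|_1\le N^{1-1/p}$, and $\|Y\|_1\le N^{1/q}$. As $\max\{N^{1/2-1/p},N^{1/q-1/2}\}=N^{\alpha/2-1}$, estimate \eqref{eq:centered} follows from \eqref{eq:bilinear}.
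\end{proof}

\subsection{Upper bound}

\begin{proposition}\label{prop:A-upper}
For $1\le p\le2\le q\le\infty$ and $1\le n\le N^2$, we have $a_n\emb pq\lesssim\Psi$.
\end{proposition}

\begin{proof}
The case $N=1$ is trivial, so let $N\ge2$.

\emph{Large $n$.} If $n>N^2/2$, then $\delta\le3/4$. Take $P$ from Lemma~\ref{lem:projection} with $r=m$, and apply \eqref{eq:fixed} to $T=(P-\delta\id)/(1-\delta)$. By \eqref{eq:centered},
\[
a_n\emb pq\lesssim\sqrt\delta\,N^{\alpha/2-1}+N^{1/q-1/p}\le2\Psi,
\]
where the last step uses $\alpha\le2$ and $n\le N^2$.

\emph{Small $n$.} If $n\le N^2/2$, then $\delta\ge1/2$. For $n\le N^\alpha$ the claim follows from \eqref{eq:trivial}. For $n>N^\alpha$, take $P$ from Lemma~\ref{lem:projection} with $r=n-1\ge n/2$. The map $\gamma^{-1}P$ has rank less than $n$, so
\[
a_n\emb pq\le\gamma^{-1}\|P-\gamma\id\|_{p\to q}\lesssim\frac{N^{\alpha/2}}{\sqrt n}+\frac{N^{2+1/q-1/p}}{n}.
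\]
The exponent $2+1/q-1/p$ is the mean of $3-2/p$ and $1+2/q$, so it is at most $\alpha$. The second term is therefore at most $N^\alpha/n\le N^{\alpha/2}/\sqrt n$, and the claim follows.
\end{proof}

\section{Approximation numbers in the case $2\le p<q\le\infty$ or $1\le p<q\le2$}\label{sec:B}

A simple example explains the construction. If $b$ divides $N$, the matrices $A\otimes I_b$ form a subspace of dimension $N^2/b^2$. Every singular value is repeated $b$ times, so $\|\cdot\|_q\le b^{1/q-1/p}\|\cdot\|_p$ on this subspace. We shall keep this inequality, up to a constant, on a subspace whose dimension is larger by the factor $b^{2/p+2/q}$.

To do so, we stack $b$ random images of a rectangular matrix $A$ on top of each other. The singular values of the result are determined by a random completely positive map applied to $A^TA$. Such maps are studied on inputs of rank one in \cite{ASW,HW}. Here we have to control inputs of higher rank as well.

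\subsection{A majorization inequality for a random completely positive map}

The next lemma is a matrix analogue of the bound on the number of edges between two vertex sets in a sparse random graph; compare \cite{FKS}. Subspaces take the place of vertex sets, and $b$ that of the degree.

\begin{lemma}\label{lem:mixing}
Let $b,d,N$ be positive integers with $\eta:=d/(bN)\le1/16$. There are $\Gamma_1,\dots,\Gamma_b\in\R^{N\times d}$ with the following properties.
\begin{enumerate}
\item[(i)] The matrix $\Gamma\in\R^{bN\times d}$ with row blocks $\Gamma_1,\dots,\Gamma_b$ satisfies $\sigma_d(\Gamma)\ge1/2$.
\item[(ii)] Let $\Phi(\rho):=\sum_{a=1}^b\Gamma_a\rho\,\Gamma_a^T$ for $\rho\in\R^{d\times d}$. For all orthogonal projections $\Pi$ on $\R^N$ and $\Pi'$ on $\R^d$, of ranks $t\ge1$ and $j\ge1$,
\begin{equation}\label{eq:mixing}
\tr\big(\Pi\,\Phi(\Pi')\big)\le88\Big(\frac{tj}{N}+\frac{\min\{t,bj\}}{b}+\eta\min\{j,bt\}\Big).
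\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma_a=G_a/\sqrt{bN}$, where $G_1,\dots,G_b$ are independent $N\times d$ Gaussian matrices. By (P3) with $u=\sqrt{bN}/4\ge1$, property (i) fails with probability at most $e^{-1/2}<0.61$.

\emph{Step 1.} Fix $1\le t\le N$ and $1\le j\le d$. For $U\in\R^{N\times t}$ and $V\in\R^{d\times j}$ let
\[
f(U,V):=\Big(\sum_{a=1}^b\|U^TG_aV\|_2^2\Big)^{1/2}.
\]
If $\|U\|_\infty,\|V\|_\infty\le1$, then $f(U,V)$ is a $1$-Lipschitz function of $(G_a)_{a\le b}$, and $\E f(U,V)^2=b\|U\|_2^2\|V\|_2^2\le btj$.

By the volumetric bound, the two operator-norm unit balls contain $1/4$-nets, in the operator norm, with at most $9^{Nt}$ and $9^{dj}$ elements. Since $f$ is a seminorm in each argument, its supremum over the balls is at most twice its maximum over the nets. Put $h=Nt+dj$ and apply (P2) with $u=\sqrt{11h}$. Outside an event of probability at most $9^he^{-11h/2}\le e^{-3(t+j)}$,
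\[
\sup_{\|U\|_\infty,\|V\|_\infty\le1}f(U,V)^2\le4\big(\sqrt{btj}+\sqrt{11h}\big)^2\le88\,(btj+Nt+dj).
\]
The sum of $e^{-3(t+j)}$ over all $t,j\ge1$ is less than $0.01$. So we can fix a realization for which (i) holds and the last inequality holds for all $t$ and $j$. Writing $\Pi=UU^T$ and $\Pi'=VV^T$, where $U$ and $V$ have orthonormal columns, we obtain
\begin{equation}\label{eq:mixing0}
\tr\big(\Pi\,\Phi(\Pi')\big)=\frac{f(U,V)^2}{bN}\le88\Big(\frac{tj}N+\frac tb+\eta j\Big).
\end{equation}

\emph{Step 2.} If $t\le bj$ and $j\le bt$, then \eqref{eq:mixing0} is \eqref{eq:mixing}.

Suppose that $t>bj$. The matrix $\Phi(\Pi')$ is positive semidefinite and has rank at most $bj$. Replacing $\Pi$ by an orthogonal projection of rank $bj$ whose range contains that of $\Phi(\Pi')$ does not decrease the trace. Thus \eqref{eq:mixing0} holds with $bj$ in place of $t$, which implies \eqref{eq:mixing}.

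Suppose that $j>bt$. The trace equals $\tr(\Pi'\sum_a\Gamma_a^T\Pi\Gamma_a)$, and the sum is positive semidefinite of rank at most $bt$. In the same way, \eqref{eq:mixing0} holds with $bt$ in place of $j$, which again implies \eqref{eq:mixing}.
\end{proof}

As a function of $t$, each of the three terms in \eqref{eq:mixing} is the partial sum of a non-increasing sequence. This allows us to pass from projections to all positive semidefinite matrices without any loss.

\begin{lemma}\label{lem:majorization}
Let $\Phi$ be as in Lemma~\ref{lem:mixing}, let $k$ be a positive integer with $kb\le N$, and let $1\le s\le r\le\infty$. Every positive semidefinite $\rho\in\R^{d\times d}$ of rank at most $k$ satisfies
\[
\|\Phi(\rho)\|_r\le88\,\big(2b^{1/r-1}+\eta\min\{b,k\}^{1-1/s}\big)\,\|\rho\|_s .
\]
\end{lemma}

\begin{proof}
Let $\lambda_1\ge\dots\ge\lambda_d\ge0$ be the eigenvalues of $\rho$, and put $\lambda_l=0$ for $l>d$. Then $\rho=\sum_{j=1}^d(\lambda_j-\lambda_{j+1})\Pi'_j$, where $\Pi_j'$ projects onto the span of the first $j$ eigenvectors. Summation by parts gives $\sum_j(\lambda_j-\lambda_{j+1})j=\tr\rho$ and
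\[
\sum_j(\lambda_j-\lambda_{j+1})\min\{t,bj\}=\sum_{i=1}^t\lambda_{\lceil i/b\rceil},\qquad
\sum_j(\lambda_j-\lambda_{j+1})\min\{j,bt\}=\sum_{l=1}^{bt}\lambda_l .
\]
By Ky Fan's principle and \eqref{eq:mixing}, for every $t\le N$ the sum of the $t$ largest eigenvalues of $\Phi(\rho)$ is therefore at most $88\sum_{i=1}^t(x_i+y_i+z_i)$, where
\[
x_i=\frac{\tr\rho}{N},\qquad y_i=\frac{\lambda_{\lceil i/b\rceil}}{b},\qquad z_i=\eta\sum_{l=(i-1)b+1}^{ib}\lambda_l,\qquad1\le i\le N .
\]
These three sequences are non-negative and non-increasing. By weak majorization,
\[
\|\Phi(\rho)\|_r\le88\,\big(\|x\|_{\ell_r}+\|y\|_{\ell_r}+\|z\|_{\ell_r}\big).
\]
Since $\rank\rho\le N/b$, $b\le N$, and $s\le r$,
\[
\|x\|_{\ell_r}\le N^{1/r-1}(N/b)^{1-1/s}\|\rho\|_s=N^{1/r-1/s}b^{1/s-1}\|\rho\|_s\le b^{1/r-1}\|\rho\|_s .
\]
Each index $l$ occurs at most $b$ times as $\lceil i/b\rceil$, so $\|y\|_{\ell_r}\le b^{1/r-1}\|\rho\|_r\le b^{1/r-1}\|\rho\|_s$. Finally, the sums defining the $z_i$ run over disjoint blocks, each with at most $\min\{b,k\}$ non-zero terms. H\"older's inequality gives
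\[
\|z\|_{\ell_r}\le\|z\|_{\ell_s}\le\eta\min\{b,k\}^{1-1/s}\|\rho\|_s .\qedhere
\]
\end{proof}

\subsection{Upper bound}

\begin{proposition}\label{prop:B}
Let $1\le b\le N$ and $1\le m\le N^2$ be integers, and let $\delta=m/N^2$. There is a linear projection $T$ on $\R^{N\times N}$ of rank at least $m$ such that, for all $2\le p\le q\le\infty$,
\begin{equation}\label{eq:T}
\|T\|_{p\to q}\lesssim b^{1/q-1/p}+\sqrt\delta\,\min\{b^2,N\}^{1/2-1/p}.
\end{equation}
\end{proposition}

\begin{proof}
For $m=N$ the second term in \eqref{eq:T} is at most $N^{-1/p}\le b^{1/q-1/p}$. A projection that works for $m=N$ therefore works for all $m<N$. For $\delta>1/48$ we can take $T=\id$. So assume that $m\ge N$ and $\delta\le1/48$, and put
\[
k:=\lfloor N/b\rfloor\ge\frac N{2b},\qquad d:=\lceil m/k\rceil\le\frac{2mb}N+1\le\frac{3mb}{N}.
\]
Then $kd\ge m$ and $\eta=d/(bN)\le3\delta\le1/16$. Let $\Gamma_a$, $\Gamma$, and $\Phi$ be as in Lemma~\ref{lem:mixing}. For $Z\in\R^{N\times N}$, denote by $Z_1,\dots,Z_b\in\R^{k\times N}$ the first $b$ consecutive blocks of $k$ rows of $Z$.

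\emph{Step 1: the embedding.} Define $J\colon\R^{k\times d}\to\R^{N\times N}$ by $(JA)_a=A\Gamma_a^T$ for $a\le b$, the remaining $N-kb$ rows being zero. Then
\[
(JA)^T(JA)=\sum_{a=1}^b\Gamma_aA^TA\,\Gamma_a^T=\Phi(A^TA),
\]
and $A^TA$ has rank at most $k$. Lemma~\ref{lem:majorization} with $r=q/2$ and $s=p/2$ gives
\begin{equation}\label{eq:J}
\|J\|_{p\to q}\lesssim b^{1/q-1/2}+\sqrt\delta\,\min\{b,k\}^{1/2-1/p}.
\end{equation}

\emph{Step 2: a left inverse.} Let $\widehat Z=(Z_1\ \cdots\ Z_b)\in\R^{k\times bN}$ be the matrix obtained by placing the blocks side by side. The matrices $Z_aZ_a^T$ are disjoint diagonal blocks of $ZZ^T$. By the triangle inequality, H\"older's inequality, and pinching,
\[
\|\widehat Z\|_p^2=\Big\|\sum_{a=1}^bZ_aZ_a^T\Big\|_{p/2}\le\sum_{a=1}^b\|Z_aZ_a^T\|_{p/2}\le b^{1-2/p}\|ZZ^T\|_{p/2}=b^{1-2/p}\|Z\|_p^2 .
\]
Define $R\colon\R^{N\times N}\to\R^{k\times d}$ by $RZ=\widehat Z\,\Gamma(\Gamma^T\Gamma)^{-1}$. By Lemma~\ref{lem:mixing}(i), $\|\Gamma(\Gamma^T\Gamma)^{-1}\|_\infty\le2$, and so
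\begin{equation}\label{eq:R}
\|R\|_{p\to p}\le2b^{1/2-1/p}.
\end{equation}
Since $\widehat{JA}=A\Gamma^T$, we have $RJA=A$ for all $A$.

\emph{Step 3: conclusion.} The map $T=JR$ is a projection of rank $kd\ge m$. Multiplying \eqref{eq:J} and \eqref{eq:R} and using $b\min\{b,k\}\le\min\{b^2,N\}$ gives \eqref{eq:T}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $2\le p<q\le\infty$. By \eqref{eq:fixed} and Proposition~\ref{prop:B} with $b=N$,
\[
a_n\emb pq\lesssim\max\big\{N^{1/q-1/p},\,N^{1/2-1/p}\sqrt\delta\big\}.
\]
Next define $\beta\ge1$ by $\sqrt\delta=\beta^{-(1-1/p-1/q)}$, so that
\[
\beta^{1/q-1/p}=\sqrt\delta\,\beta^{1-2/p}=\delta^\kappa .
\]
Take $b=\min\{\lfloor\beta\rfloor,N\}$. The first term in \eqref{eq:T} is at most $\max\{N^{1/q-1/p},2\delta^\kappa\}$, and the second is at most $\sqrt\delta\,\beta^{1-2/p}=\delta^\kappa$. Hence also
\[
a_n\emb pq\lesssim\max\big\{N^{1/q-1/p},\,\delta^\kappa\big\}.
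\]
The two estimates together give \eqref{eq:B}. Since $\kappa=\nu\theta/2$, $1/2<\nu\le1$, and $L\le1$, the last maximum is at most $L^\nu\le\sqrt L$. This is the upper bound in \eqref{eq:B2}.

The lower bound in \eqref{eq:B2} is the known one from \eqref{eq:old-triangle}, and we recall its proof. Every subspace of codimension less than $n$ contains, by Lemma~\ref{lem:unit}, a matrix $A\ne0$ with $\|A\|_2\le\delta^{-1/2}\|A\|_q$. As $1/p=\theta/2+(1-\theta)/q$, H\"older's inequality gives $\|A\|_p\le\|A\|_2^\theta\|A\|_q^{1-\theta}\le\delta^{-\theta/2}\|A\|_q$. Together with \eqref{eq:trivial}, this shows that $c_n\emb pq\ge L$.

Finally, \eqref{eq:B3} follows from \eqref{eq:duality} and from \eqref{eq:B} applied to the pair $(q^*,p^*)$.
\end{proof}

\section{Kolmogorov numbers in the case $0<q\le p\le\infty$}\label{sec:C}

In \cite{PS,Vy}, Kolmogorov numbers are compared with the entropy numbers of the same embedding through Carl's inequality. We compare them instead with the entropy numbers of the inverse embedding, by the usual volume argument carried out in an $m$-dimensional quotient. This needs no convexity and works for every $n$.

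\begin{proposition}\label{prop:C}
For $0<p,q\le\infty$ and $1\le n\le N^2$,
\[
d_n\emb pq\cdot e_{N^2-n+1}\emb qp\ge\frac12 .
\]
\end{proposition}

\begin{proof}
Let $r>d_n\emb pq$ and $\varepsilon>e_m\emb qp$. There are a subspace $F$ with $\dim F<n$ and matrices $X_1,\dots,X_{2^{m-1}}$ such that
\[
B_p^N\subset F+rB_q^N,\qquad B_q^N\subset\bigcup_i\big(X_i+\varepsilon B_p^N\big).
\]
After enlarging $F$, we may assume that $\dim F=n-1$. Let $Q$ be the orthogonal projection onto the $m$-dimensional space $F^\perp$, and let $K=Q(B_p^N)$. Then
\[
K\subset rQ(B_q^N)\subset\bigcup_i\big(rQX_i+r\varepsilon K\big).
\]
The set $K$ is compact and has non-empty interior in $F^\perp$, so its $m$-dimensional volume is positive and finite. Comparing volumes gives $1\le2^{m-1}(r\varepsilon)^m$, and hence $r\varepsilon\ge1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Proposition~\ref{prop:C} and Lemma~\ref{lem:entropy} give
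\[
d_n\emb pq\gtrsim_{p,q}\max\{1,m/N\}^{1/q-1/p}.
\]
The upper bound is \cite[Proposition 4.1]{PS}, whose proof is as follows. Let $\Pi$ be an orthogonal projection of rank $k=\lceil m/N\rceil$ on $\R^N$. The map $A\mapsto A\Pi$ is the identity on a subspace of dimension $kN\ge m$, and $\|A\Pi\|_q\le k^{1/q-1/p}\|A\|_p$. By \eqref{eq:fixed},
\[
d_n\emb pq\le a_n\emb pq\le\lceil m/N\rceil^{1/q-1/p}.\qedhere
\]
\end{proof}

\end{document}
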